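\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,times,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\dist}{dist}
\def\dd{\,\mathrm{d}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\ve{\varepsilon}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cW{\mathcal{W}}
\def\cV{\mathcal{V}}

\begin{document}

\title[Sums of finite products with cancellations]{Asymptotics of sums of finite products with cancellations, and Fishburn matrices}
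\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hwang and Jin found the asymptotics of the Taylor coefficients of $\sum_k d(z)^{k+\omega_0}\prod_{j\le k}(e(z)^{j+\omega}-1)^\alpha$ for $d(0)>0$, the range in which the summands do not cancel. We treat the whole range: every complex $d(0)\ne0$ and every nonconstant $e(z)$ with $e(0)=1$. The growth constant is an explicit value of the dilogarithm. The result comes from a theorem on general sums $\sum_k\prod_{j\le k}F(jz,z)$, which relates their coefficients to shortest paths for the metric $|\Log F(x,0)|\,|\mathrm{d}x|$ and needs neither positivity nor modularity. Further applications include the Kashaev series of the figure-eight knot and a large deviation principle for the dimension of random Fishburn matrices.
\end{abstract}

\section{Motivations and background}

A Fishburn matrix is an upper-triangular matrix of nonnegative integers in which every row and every column has a nonzero entry. Such matrices encode interval orders and are equinumerous with several other structures \cite{BCDK}. Zagier \cite{Z} proved that the number of those whose entries add up to $n$ is
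\begin{equation}\label{E:zag}
[z^n]\sum_{k\ge0}\prod_{1\le j\le k}\bigl(1-(1-z)^j\bigr)
=\frac{12\sqrt6}{\pi^2}\,e^{\frac{\pi^2}{12}}\Bigl(\frac6{e\pi^2}\Bigr)^n n^{n+1}\bigl(1+O(n^{-1})\bigr).
\end{equation}
The difficulty is that the largest summand exceeds the total by a factor of about $2^n$. Zagier overcame it through an identity linking the series to the Dedekind eta function. The results of \cite{BLR,GJKO} rest on identities of the same kind.

Hwang and Jin \cite{HJ} replaced the modular input by a two-stage saddle-point method. Their main theorem concerns
\begin{equation}\label{E:an}
a_n:=[z^n]\sum_{k\ge0}d(z)^{k+\omega_0}\prod_{1\le j\le k}\bigl(e(z)^{j+\omega}-1\bigr)^\alpha
\qquad(\alpha\in\mathbb Z^+;\ \omega_0,\omega\in\mathbb C),
\end{equation}
where $d(z)=d_0+d_1z+\cdots$ and $e(z)=1+e_1z+e_2z^2+\cdots$. For $d_0=1$ and $e_1\neq0$ they obtained
\[
a_n=c\Bigl(\frac{12e_1}{e\alpha\pi^2}\Bigr)^n n^{n+\alpha(\omega+\frac12)}\bigl(1+O(n^{-1})\bigr)
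\]
with an explicit $c$, and noted that other $d_0>0$ are similar. They also treated $e_1=0<e_2$ under a further inequality.

Their method adds up estimates of the individual summands, so it cannot see exponential cancellation. The series in \eqref{E:zag} has $\alpha=1$ and $d=-1$. It is reached in \cite{HJ} only after an identity of Andrews and Jel\'\i nek \cite{AJ} has turned it into a series with $\alpha=2$ and $d_0=1$, and the sequel \cite{HJS} uses the same device. Without such an identity, for instance when the factors in \eqref{E:zag} are cubed, the method gives only an upper bound.

We remove the restriction on $d_0$. Throughout, $d$ and $e$ are analytic at $0$ and $d_0\ne0$. (The theorem in \cite{HJ} is stated for formal series, but some growth condition is needed: $d=\alpha=1$, $\omega=0$ and $e_j=j!^2$ give $a_n\ge n!^2$.) Put
\[
\Omega:=\alpha\bigl(\omega+\tfrac12\bigr),\qquad V(w):=-\alpha\Li_2(-w),\qquad
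\cW:=\{w:\ d_0w^\alpha=1,\ |\arg w|\le\pi/\alpha\},
\]
where $\Li_2(s)=\sum_{j\ge1}s^j/j^2$ is the dilogarithm. When $\alpha=1$ and $-1<d_0<0$, the root $w$ lies on the cut $(-\infty,-1)$ of $V(w)$ and $\log(1+w)$. \emph{It is then counted twice, as $w+i0$ and $w-i0$.}

\begin{theorem}\label{T:main}
Assume $e_1\ne0$.
\begin{enumerate}[(i)]
\item If $(\alpha,d_0)\ne(1,-1)$, then
\[
a_n=\Gamma\bigl(n+\Omega+\tfrac12\bigr)\sum_{w\in\cW}\Bigl(\frac{e_1}{V(w)}\Bigr)^n\bigl(c(w)+O(n^{-1})\bigr),
\]
where each $O$-term has a complete expansion in powers of $n^{-1}$, and
\[
c(w):=\frac{d_0^{\omega_0}(2\pi)^{\frac{\alpha-1}2}}{\sqrt\alpha\,\Gamma(1+\omega)^\alpha}
\Bigl(\frac w{V(w)}\Bigr)^{\Omega+\frac12}(1+w)^{\frac{d_1}{d_0e_1}-\frac12}
\exp\Bigl(V(w)\Bigl(\frac{e_2}{e_1^2}-\frac12\Bigr)\Bigr).
\]
\item If $(\alpha,d_0)=(1,-1)$, then, with $\nu:=d_1/e_1$,
\[
a_n=\Gamma\bigl(n+\omega+\nu+\tfrac32\bigr)\Bigl(-\frac{6e_1}{\pi^2}\Bigr)^n\bigl(c+O(n^{-1}\log n)\bigr),
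\]
where
\[
c:=\frac{d_0^{\omega_0}\sqrt{2\pi}}{\Gamma(1+\omega)\Gamma(1+\nu)}\Bigl(\frac6{\pi^2}\Bigr)^{\omega+\nu+\frac32}
\exp\Bigl(-\frac{\pi^2}6\Bigl(\frac{e_2}{e_1^2}-\frac12\Bigr)\Bigr).
\]
\end{enumerate}
\end{theorem}

For $d_0=1$ we have $w=1$ and $V=\alpha\pi^2/12$, and (i) is the formula of Hwang and Jin. Part (ii) contains the main term of \eqref{E:zag}. Table~\ref{Tab} lists the regimes.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}\hline
Range & Dominant terms & Earlier work\\ \hline
$d_0>0$ & one, $V>0$ & \cite{HJ}\\
$d_0\notin\mathbb R$ & one, $V\notin\mathbb R$ & \\
$\alpha\ge2$, $d_0<0$ & two, conjugate $V$ & \\
$\alpha=1$, $-1<d_0<0$ & two, conjugate $V$ & \\
$\alpha=1$, $d_0<-1$ & one, $V<0$ & \\
$\alpha=1$, $d_0=-1$ & one, $V=-\pi^2/6$ & special cases in \cite{Z,HJ,HJS}\\ \hline
\end{tabular}
\medskip
\caption{The regimes of Theorem~\ref{T:main}.}\label{Tab}
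\end{table}

The same approach gives the following.
\begin{itemize}
\item[--] An upper bound for the coefficients of general series $\sum_k\prod_{j\le k}F(jz,z)$, and their asymptotics under a geometric condition; see Theorem~\ref{T:gen}.
\item[--] The asymptotics of \eqref{E:an} when $e(z)-1$ vanishes to any order, with no sign conditions; see Theorem~\ref{T:m}.
\item[--] The asymptotics of the Kashaev series of the figure-eight knot; see Corollary~\ref{C:41}.
\item[--] The asymptotics of the dimension polynomial of Fishburn matrices at every positive argument; see Corollary~\ref{C:dim}. This yields a large deviation principle. It also covers $\sum_k\prod_{j\le k}\tanh(2jz)$, which \cite{HJ} singles out as beyond its method.
\end{itemize}

Sums of products also arise in quantum topology. Garoufalidis and L\^e \cite{GL} proved bounds of the form $C^nn!$ for the series attached to knots. Resurgence properties of sum-product series were announced by Garoufalidis \cite[\S6]{G}, studied by \'Ecalle and Sharma \cite{ES}, and proved for the series in \eqref{E:zag} by Costin and Garoufalidis \cite{CG}. That literature leads one to expect dilogarithm values as growth constants. We know of no earlier proof that identifies the dominant one in the new ranges of Table~\ref{Tab}.

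Our proof never estimates a single summand. We view the sum as the value at $x=0$ of the formal solution of a difference equation in $x$. The growth of its coefficients is computed where $F(x,0)=1$, and a maximum principle carries it back to $0$. Several ingredients are borrowed. Reading late coefficients off an exponentially small solution goes back to Dingle \cite{D}. The metric is an analogue of Agmon's \cite{A}, the maximum principle is in the spirit of Zerner's theorem \cite{Ze}, and the formal norm is a variant of that of Boutet de Monvel and Kr\'ee \cite{BK}.

Section~\ref{S:frame} states the general theorem and Section~\ref{S:proof} proves it. Section~\ref{S:whole} deals with \eqref{E:an}, Section~\ref{S:app} with further applications, and Section~\ref{S:concl} with what remains open.

\textbf{Notations.} Logarithms, powers and $\Li_2$ are principal unless stated otherwise, and a value of $d_0^{\omega_0}$ is fixed once and for all. We regard $|\Log w|$ as a continuous map from the Riemann sphere to $[0,\infty]$. The letters $A,C,c,\ve$ denote local constants.

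\section{A framework for general sums of products}\label{S:frame}

Let $D\subset\mathbb C$ be a domain containing $0$, and let $F$ be a holomorphic map from a neighbourhood of $D\times\{0\}$ to the Riemann sphere. Write $f(x):=F(x,0)$. Assume that near the origin
\[
F(x,z)=G(x,z)\prod_{1\le i\le\alpha}(x+\omega_iz),\qquad \alpha\ge1,\quad G(0,0)\ne0,\infty,
\]
and put $\Omega:=\sum_i(\omega_i+\frac12)$. We study
\[
s_n:=[z^n]\sum_{k\ge0}\prod_{1\le j\le k}F(jz,z).
\]

\subsection{Routes}
On $D^*:=\{x\in D:f(x)\ne1\}$ we measure lengths by
\[
|\Log f(x)|\,|\mathrm dx|.
\]
The density is positive, and continuous apart from logarithmic singularities. The resulting distance $\dist$ therefore induces the usual topology. A path \emph{escapes} if it leaves every compact subset of $D^*$. Let $\varrho(x)$ be the infimum of the lengths of escaping paths from $x$, and put $R:=\varrho(0)$.

We use the standard consequences of the Hopf--Rinow argument \cite[\S2.5]{BBI}. Closed balls about $x$ of radius less than $\varrho(x)$ are compact, and their points are joined to $x$ by shortest paths. The infimum $\varrho(x)$ is attained when it is finite.

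\begin{definition}
Let $R<\infty$. A \emph{route} is an escaping path from $0$ of length $R$. It is \emph{regular} if the following hold.
\begin{enumerate}[(R1)]
\item After its starting point, $f\neq0,\infty$ and $\sup|\arg f|<\pi$ on it.
\item It ends either at a zero $x_0\in D$ of $1-f$, or at an \emph{exponential end}. The latter means that $\Re(\kappa x)\to+\infty$ for some $\kappa\neq0$, and that $D$ contains a half-plane $\Re(\kappa x)>C$ on which $F(x,z)=\cF(e^{-\kappa x},z)$. Here $\cF(y,z)$ is holomorphic at $(0,0)$, with $\cF(0,0)=1$ and $\partial_y\cF(0,0)\ne0$.
\end{enumerate}
\end{definition}

Let $\gamma$ be a regular route and $\zeta$ a primitive of $\Log f$ along it. Then $\gamma$ is locally shortest for $|\mathrm d\zeta|$, so $\zeta$ maps it onto a segment. Hence $\gamma$ is an analytic arc, determined by any of its subarcs, and
\[
V:=-\int_\gamma\Log f(x)\dd x
\]
has modulus $R$. At the start, $\Log f\to-\infty$ with bounded imaginary part, so $\gamma$ leaves $0$ in the direction of $V$.

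Along $\gamma$ put $\tau:=\varrho(x)/R$, and define $B(x)$ and the constants $K\neq0$ and $\beta$ by
\begin{equation}\label{E:BK}
\frac{B'}B=\frac{\frac12f'+\partial_zF(x,0)}{f},\qquad
B\sim\Bigl(\frac xV\Bigr)^\Omega\ \ (x\to0),\qquad
\frac{B}{-\Log f}\sim K\tau^{-\beta}\ \ (\tau\to0).
\end{equation}
Thus $\beta=k/(k+1)$ at a $k$-fold zero of $1-f$, and $\beta=1+\partial_z\cF(0,0)/\kappa$ at an exponential end. At a simple zero,
\begin{equation}\label{E:Ksimple}
K=B(x_0)\big/\sqrt{2Vf'(x_0)},
\end{equation}
where the square root is the limit of $-\tau^{-1/2}\Log f$.

\subsection{The general theorem}
\begin{theorem}\label{T:gen}
\begin{enumerate}[(i)]
\item We always have $\limsup_n|s_n/n!|^{1/n}\le1/R$.
\item If $R<\infty$ and there are finitely many routes, all regular, then
\[
s_n=\sum_\gamma\frac{\Gamma(n+\Omega+\beta_\gamma)}{V_\gamma^{\,n}}
\biggl(\frac{(2\pi)^{\alpha/2}K_\gamma}{\Gamma(\beta_\gamma)\prod_i\Gamma(1+\omega_i)}+\ve_\gamma(n)\biggr).
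\]
Here $\ve_\gamma(n)$ is $O(n^{-1})$ at a simple zero, and $O(n^{-1/(k+1)})$ at a $k$-fold zero. At an exponential end it is $O(n^{-1}\log n)$, and $O(n^{-1})$ if $\cF(0,z)\equiv1$.
\end{enumerate}
\end{theorem}

For example, $F=x$ has the single route $[0,1]$, with $V=1$, $\Omega=\beta=\frac12$ and $K=2^{-1/2}$. The main term is then $n!$, which is exact. We will in fact prove an integral formula with an exponentially smaller error (Proposition~\ref{P:int}).

\section{Asymptotics in the general framework}\label{S:proof}

\subsection{Gevrey series and the difference equation}
Let $\psi=\sum_n\psi_n(x)z^n$ be a formal series whose coefficients are holomorphic in a common neighbourhood of $a$. Its \emph{radius} $r(\psi;a)\in[0,\infty]$ is the supremum of the $\rho>0$ such that $\psi_n=O(n!\rho^{-n})$ uniformly near $a$, and is $0$ if there are none. The radius is lower semicontinuous in $a$. Multiplication by a function holomorphic at $(a,0)$ does not decrease it. We call $\psi$ \emph{Gevrey} at $a$ if $r(\psi;a)>0$.

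Put $T:=z\partial_x$, so that $e^{sT}\psi=\psi(x+sz,z)$. For $\sigma,\lambda>0$ define
\[
\|\psi\|:=\sum_{n,l\ge0}\frac{|\psi_n^{(l)}(a)|}{(n+l)!}\,\sigma^{n+l}\lambda^n .
\]
By Leibniz's rule and $\binom{l_1+l_2}{l_1}\le\binom{n_1+l_1+n_2+l_2}{n_1+l_1}$, the series of finite norm form a Banach algebra. On it $\|T\|\le\lambda$, and its elements are Gevrey at $a$. Conversely, if $\psi$ is Gevrey at $a$ and $\lambda$ is fixed, then $\|\psi-\psi_0(a)\|\to0$ as $\sigma\to0$. So Gevrey series are stable under products, exponentials, inversion of units, and convergent power series in $T$.

A \emph{realization} of a Gevrey series $\psi$ is a function $\tilde\psi(x,t)$, holomorphic in $x$ and in the sector $|\arg t|\le\pi/4$, $0<|t|\le t_0$, such that
\begin{equation}\label{E:real}
\Bigl|\tilde\psi(x,t)-\sum_{j<N}\psi_j(x)t^j\Bigr|\le CA^NN!\,|t|^N\qquad(N\ge0).
\end{equation}
We use the following classical facts \cite[Ch.~4]{Ba}. A truncated Laplace transform provides a realization on any compact set. Realizations are compatible with sums, products, inversion of units and the shift $x\mapsto x-t$. A realization of $0$ is $O(e^{-c/|t|})$.

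The function $H:=1/(1-F)$ is holomorphic near $D^*\times\{0\}$. Define
\[
\cL:=1+H(e^{-T}-1).
\]
The equation $\cL\phi=H$ determines the coefficients $\phi_n$ recursively as holomorphic functions on $D^*$. Since $\|H(e^{-T}-1)\|<1$ for small $\lambda$ and $\sigma$, the series $\phi$ is Gevrey at every point of $D^*$. Where $F$ is finite, $\cL=H(e^{-T}-F)$ and the equation reads
\begin{equation}\label{E:de}
\phi(x-z,z)=1+F(x,z)\phi(x,z).
\end{equation}
Iterating \eqref{E:de} at $x=z,2z,\dots$ gives $s_n=\phi_n(0)$.

\subsection{Propagation method. I: A maximum principle}
\begin{proposition}\label{P:max}
Let $U$ be open with compact closure in $D^*$, let $a\in U$ and $\rho_0>0$. Suppose that $\psi$ and $\cL\psi$ are Gevrey at every point of $\overline U$, and that
\[
r(\psi;y)+\dist(a,y)>\rho_0\quad(y\in\partial U),\qquad
r(\cL\psi;y)+\dist(a,y)>\rho_0\quad(y\in\overline U).
\]
Then $r(\psi;a)>\rho_0$. Here $\dist$ may be computed within any subdomain of $D^*$ containing $\overline U$.
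\end{proposition}

\begin{proof}
By semicontinuity, the hypotheses hold with some $\rho_1>\rho_0$, and both radii exceed some $\ve\in(0,\rho_0)$ on $\overline U$. Choose a positive piecewise linear function $\Theta$, with finitely many pieces and slopes in $(-1,0]$, such that $\Theta(0)>\rho_0$ and $\Theta(s)\le\max(\ve,\rho_1-s)$. We may take it constant near the finitely many values $\dist(a,y)$ for which $y\in\overline U$ is a zero or pole of $f$.

Put $\rho(x):=\Theta(\dist(a,x))$. Near each $x\in\overline U$, this function has a Euclidean Lipschitz constant smaller than $|\Log f(x)|$. Write $g:=\cL\psi$. There is a compact neighbourhood $U'$ of $\overline U$ such that $g_n=O(n!\rho^{-n})$ on $U'$ and $\psi_n=O(n!\rho^{-n})$ on $U'\setminus U$. It suffices to show that
\[
M_n:=\max_{U'}|\psi_n|\rho^n/n!
\]
is bounded.

Suppose not. Along a subsequence we then have $M_n\to\infty$ and $M_j\le M_n$ for $j\le n$, and the maximum is attained at points $x_n\to x_\infty\in\overline U$. Let $0<\lambda<|\Log f(x_\infty)|$ be a Lipschitz constant of $\rho$ near $x_\infty$. Fix $s>0$. For large $n$, all $j\le n$ and all $l$, Cauchy's estimate on $|x-x_n|=s/n$ gives
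\begin{equation}\label{E:cauchy}
\biggl|\frac{\psi_{n-j}^{(l)}(x_n)}{\psi_n(x_n)}\biggr|
\le l!\Bigl(\frac ns\Bigr)^l\frac{(n-j)!}{n!}\,\rho(x_n)^j\Bigl(1-\frac{\lambda s}{n\rho(x_n)}\Bigr)^{-n}.
\end{equation}
Take $s=2A$ with $A:=e\max_{U'}\rho$. Since $n!/(n-j)!\ge(n/e)^j$, the right side is at most
\begin{equation}\label{E:dom}
C\,l!\,2^{-l}(A/n)^{j-l}.
\end{equation}
After passing to a further subsequence, the limits $\mu_j:=\lim\psi_{n-j}^{(j)}(x_n)/\psi_n(x_n)$ exist, and $\mu_0=1$. Taking $l=j$ and $s=j\rho(x_\infty)/\lambda$ in \eqref{E:cauchy} gives
\begin{equation}\label{E:mu}
|\mu_j|\le j!\,(e\lambda/j)^j\le e\sqrt j\,\lambda^j\qquad(j\ge1).
\end{equation}

Write $H=\sum H_kz^k$ and fix $i\ge0$. The coefficient of $z^n$ in $T^i\cL\psi=T^ig$ yields
\[
\psi^{(i)}_{n-i}+\sum_{k\ge0}\sum_{0\le l\le i}\sum_{j\ge1}\binom il H_k^{(i-l)}\frac{(-1)^j}{j!}\,\psi^{(l+j)}_{n-i-k-j}=g^{(i)}_{n-i}.
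\]
Evaluate this at $x_n$ and divide by $\psi_n(x_n)$. The right side becomes $O(1/M_n)$, by the same Cauchy estimate. By \eqref{E:dom}, the general term on the left is $O\bigl(C^k(j+i)^i2^{-j}(A/n)^{i-l+k}\bigr)$. By dominated convergence, only $k=0$ and $l=i$ survive, and
\[
\sum_{j\ge0}q_j\mu_{i+j}=0\quad(i\ge0),\qquad\text{where}\quad
q(t)=\sum_jq_jt^j:=1+H_0(x_\infty)(e^{-t}-1).
\]
A zero of $q$ satisfies $e^{-t}=f(x_\infty)$, so $q$ has no zero in $|t|\le\lambda$. Multiply the $i$th relation by $[t^i]\,1/q(t)$ and add. The double series converges absolutely by \eqref{E:mu}, and we get $\mu_0=0$. This is a contradiction.
\end{proof}

Apply the proposition to $\psi=\phi$, with $U$ the ball about $a$ of radius $\rho_0<\varrho(a)$. Since $\cL\phi=H$ has infinite radius, we obtain
\begin{equation}\label{E:upper}
r(\phi;a)\ge\varrho(a)\qquad(a\in D^*).
\end{equation}
This proves Theorem~\ref{T:gen}(i).

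\subsection{Propagation method. II: The candidate for the dominant term}
From now on we assume the hypotheses of Theorem~\ref{T:gen}(ii). Replacing $F(x,z)$ by $F(cx,cz)$ multiplies $s_n$ by $c^n$, divides $V$ by $c$, and leaves $K$ and $\beta$ unchanged. So we take $R=1$, and while working with one route $\gamma$ we rotate so that $V=1$. Let $p:=\Log f$, and let $\zeta$ be the primitive of $p$ along $\gamma$ that vanishes at the end. On $\gamma$ we have $\zeta=\tau=\varrho$.

Along $\gamma\setminus\{0\}$ the series
\[
L:=\frac T{1-e^{-T}}\Log F=p+z\frac{B'}B+\cdots
\]
is Gevrey. If $b$ is a unit with $z\partial_xb=(L-p)b$, then $P=e^{\zeta/z}b$ is a formal solution of
\begin{equation}\label{E:hom}
P(x,z)=F(x,z)P(x-z,z).
\end{equation}
Every solution of this shape arises in this way. Indeed, a quotient of two of them is invariant under $e^T$, and so is independent of $x$.

\subsubsection*{Near the origin}
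Choose the branch of $\log G$ for which $\alpha\log x+\log G(x,0)=p(x)$ on $\gamma$. The same construction applied to $G$ gives $\zeta_G(x)=\int_0^x\log G(s,0)\dd s$ and a Gevrey unit $b_G$ with $b_G(0,z)=1$. Put
\begin{equation}\label{E:P0}
P_0(x,t):=e^{\zeta_G(x)/t}\,\tilde b_G(x,t)\prod_{1\le i\le\alpha}t^{x/t}\,\Gamma\Bigl(1+\omega_i+\frac xt\Bigr),
\end{equation}
with $\tilde b_G(0,t)=1$. Then $1/P_0$ is holomorphic near $x=0$, and $P_0$ satisfies \eqref{E:hom} up to a factor $1+O(e^{-c/|t|})$. Let
\[
\xi(x):=-\alpha(x\log x-x)-\zeta_G(x).
\]
Then $\xi=1-\zeta$ on $\gamma$, and $\Re\xi$ is continuous near $0$. Stirling's formula and the reflection formula give
\begin{equation}\label{E:P0bound}
1/P_0(x,t)=O\bigl(t^{-C}e^{\Re\xi(x)/t}\bigr)\qquad(t>0).
\end{equation}

\begin{lemma}\label{L:origin}
Near $0$ we have $\Re\xi(x)\le\dist(0,x)$, with equality only on $\gamma$.
\end{lemma}

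\begin{proof}
By (R1), $\xi'=-\Log f$ in a small sector $|\arg x|<\ve$. There $\Re\xi'>0$, so $\xi$ is injective. As $x\to0$,
\[
\dist(0,x)\sim\alpha|x|\log\frac1{|x|},\qquad \Re\xi(x)=\alpha|x|\log\frac1{|x|}\,\bigl(\cos\arg x+o(1)\bigr).
\]
So the inequality is strict for small $x\neq0$ outside the sector. For $x$ in the sector, take a shortest path from $0$ to $x$, and let $x'$ be its last point outside the sector (possibly $0$). After $x'$, the increase of $\Re\xi$ is at most the length travelled. This proves the inequality. Equality forces $x'=0$ and $\xi(x)=\dist(0,x)$, and then $x\in\gamma$ by injectivity.
\end{proof}

Fix $\delta\in(0,1)$ so small that all this holds, for every route, on the closure of $U_0:=\{x:\dist(0,x)<\delta\}$. Let $x_1$ be the point of $\gamma$ on $\partial U_0$. The remainders of Stirling's series satisfy bounds of the form \eqref{E:real} in the right half-plane \cite[Ch.~8]{O}. Hence, near $x_1$,
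\begin{equation}\label{E:match}
P_0(x,t)=(2\pi)^{\alpha/2}\,t^{-\Omega}e^{(\zeta(x)-1)/t}\times\bigl(\text{a realization of }b\bigr)
\end{equation}
for a Gevrey unit $b$ with leading coefficient $B$. Since $e^{\zeta/z}b$ solves \eqref{E:hom}, this $b$ is one of the series above, and it continues along $\gamma$.

\subsubsection*{Near the end}
At a $k$-fold zero $x_0$ of $1-f$, the series $L$ and $b$ are Gevrey at $x_0$, and $\zeta$ has a zero of order $k+1$. We put $\beta(z):=\beta$ in this case.

At an exponential end we use the variable $y=e^{-\kappa x}$. Then $T=-\kappa y\,z\partial_y$ still has small norm at $y=0$. So $L$ is Gevrey there, and $\zeta$ has a simple zero in $y$. Moreover $b=y^{1-\beta(z)}b^*$, where $b^*$ is a Gevrey unit at $y=0$ and
\[
\beta(z):=1+\frac{\Log\cF(0,z)}{\kappa z}.
\]

In both cases $\zeta$ has an inverse $x(s)$ on a slit disc $0<|s|\le\ve_1$, $|\arg s|\le\pi$, which maps the positive radius into $\gamma$. Fix one realization $\tilde b$ on a neighbourhood of the image of this disc and of the part of $\gamma$ from $x_1$ on. At an exponential end we realize $b^*$ and keep the factor $y^{1-\beta(t)}$.

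Let $\cH$ be the Hankel contour that runs from $\ve_1e^{-i\pi}$ to $\ve_1e^{i\pi}$ along the slit and around $0$. Define
\[
Z(t):=-\frac1{2\pi it}\int_{\cH}e^{s/t}\,\frac{\tilde b(x(s),t)}{p(x(s))}\dd s,
\]
and
\begin{equation}\label{E:Y}
Y(x,t):=\frac{Z(t)e^{-\zeta(x)/t}}{\tilde b(x,t)},\qquad
Y_0(x,t):=\frac{(2\pi)^{\alpha/2}\,t^{-\Omega}e^{-1/t}Z(t)}{P_0(x,t)}.
\end{equation}
By \eqref{E:match}, $Y_0=Y\,(1+O(e^{-c/|t|}))$ near $x_1$.

At $x=x(s)$, the function $-\tilde b/p$ is $s^{-\beta(t)}$ times a function with an asymptotic expansion whose constant term is $K$. The expansion is in $t$ and $s^{1/(k+1)}$ at a $k$-fold zero, and in $t$ and $s$ at an exponential end. Give the loop of $\cH$ radius $|t|$, and integrate termwise by Hankel's formula for $1/\Gamma$. This yields a complete expansion, beginning with
\begin{equation}\label{E:Z}
Z(t)=t^{-\beta(t)}\Bigl(\frac K{\Gamma(\beta)}+O\bigl(|t|^{\vartheta}\bigr)\Bigr).
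\end{equation}
Here $\vartheta=1/(k+1)$ if $k\ge2$. For $k=1$ the odd powers of $s^{1/2}$ integrate to zero. So for $k=1$, and at an exponential end, the expansion is in powers of $t$ and $\vartheta=1$.

\subsubsection*{From functions to series}
For a function $X(x,t)$, let $\cM X$ be the series with coefficients
\[
(\cM X)_n:=\int_0^{t_0}X(x,t)\,t^{-n-1}\dd t .
\]
If $X$ is holomorphic in $x$ and $O(e^{-\rho/t})$ near $a$, with $\rho>0$, then $r(\cM X;a)\ge\rho$. If moreover $f(a)\neq1,\infty$ and
\[
X(x-t,t)-F(x,t)X(x,t)=O(e^{-\rho'/t}),
\]
then $r(\cL\cM X;a)\ge\rho'$. Indeed, the $n$th coefficient of $(e^{-T}-F)\cM X$ is the integral of $t^{-n-1}$ times
\[
\sum_{j\le n}t^j\Bigl(\frac{(-1)^j}{j!}\,\partial_x^jX-F_jX\Bigr),\qquad F_j:=[z^j]F.
\]
For small $t$ this sum differs from $X(x-t,t)-FX$ by $O((At)^{n+1}e^{-\rho/t})$. The other values of $t$ contribute $O(A^n)$.

Applying this with \eqref{E:P0bound} and \eqref{E:Z}, we get
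\begin{align}
r(\cM Y;x)&\ge\Re\zeta(x),& r(\cL\cM Y;x)&>\Re\zeta(x)&&\text{near $\gamma$, from $x_1$ on},\label{E:rY}\\
r(\cM Y_0;x)&\ge1-\Re\xi(x),& r(\cL\cM Y_0;x)&>1-\Re\xi(x)&&\text{on }\overline{U_0}.\label{E:rY0}
\end{align}

\subsection{Propagation method. III: The end of a route}
\begin{lemma}\label{L:end}
If $x_*\in\gamma$ is close enough to the end, then $r(\phi-\cM Y;x_*)>\zeta(x_*)$.
\end{lemma}

\begin{proof}
We first trade the difference equation for a differential one. Put $S:=T+L$ and
\[
\Pi_s\psi:=\exp\Bigl(\int_0^se^{s'T}L\dd s'\Bigr)e^{sT}\psi .
\]
Then $\Pi_0=1$, $\partial_s\Pi_s=\Pi_sS$ and $\Pi_1\psi=e^T(F\psi)$. So \eqref{E:de} reads $(\Pi_1-1)\phi=-1$. Where $p\neq0$, the series
\[
\chi:=-\frac1b\sum_{j\ge0}(-z\partial_\zeta)^j\,\frac bp
\]
solves $S\chi=-1$. Hence $(\Pi_1-1)\chi=-\int_0^1\Pi_s1\dd s$.

The leading coefficient of $L$ vanishes at the end, that is, at $x_0$ or at $y=0$. So $\|S\|<1$ in a suitable Banach algebra centred there, and $\Pi_s=e^{sS}$ on this algebra. The function $J(s):=\frac1s-\frac1{e^s-1}$ is holomorphic for $|s|<2\pi$. Thus $\psi:=J(S)1$ is Gevrey at the end itself, and
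\[
(\Pi_1-1)\psi=\int_0^1\Pi_s1\dd s-1.
\]
By uniqueness of the formal solution, $\phi=\chi+\psi$.

In the rest of the proof the constants $A$ do not depend on $x_*$, while the $O$-constants may. Near $x_*$ we have $\psi_n=O(A^nn!)$. Write
\[
Q=\sum_jQ_j(x,s)z^j:=\frac{b(x(s),z)}{p(x(s))\,b(x,z)}.
\]
Assume $\zeta(x_*)<\ve_1/4$, and give the loop of $\cH$ radius $\zeta(x_*)/2$. Let $x$ be near $x_*$, and let $s$ lie on $\cH$ or on $|s|=\ve_1$. Then $Q_j=O(A^jj!)$, and the realization $\tilde Q$ formed from $\tilde b$ satisfies \eqref{E:real}. Cauchy's formula on the slit disc gives
\[
\chi_n(x)=\frac1{2\pi i}\biggl(\int_{|s|=\ve_1}-\int_{\cH}\biggr)\sum_{j\le n}\frac{(n-j)!\,Q_j(x,s)}{(\zeta(x)-s)^{n-j+1}}\dd s,
\]
and the circle contributes $O(A^nn!)$. On the other hand,
\[
(\cM Y)_n=-\frac1{2\pi i}\int_{\cH}\int_0^{t_0}e^{-(\zeta(x)-s)/t}\,\tilde Q\,t^{-n-2}\dd t\dd s,
\]
where $\Re(\zeta(x)-s)$ is positive and bounded away from $0$. Replace $\tilde Q$ by $\sum_{j\le n}Q_jt^j$, and then $t_0$ by $\infty$. Each change costs $O(A^nn!)$, and the result is exactly the contribution of $\cH$ to $\chi_n$. So $r(\phi-\cM Y;x_*)\ge1/A$, which exceeds $\zeta(x_*)$ near the end.
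\end{proof}

\subsection{Propagation method. IV: Proof of Theorem~\ref{T:gen}}
Let $Y_\gamma$ be the function $Y_0$ of \eqref{E:Y} for the route $\gamma$. We state the result in the original scale.

\begin{proposition}\label{P:int}
There is $\eta>0$ such that, uniformly for $x$ near $0$,
\[
\phi_n(x)=\sum_\gamma V_\gamma^{-n}\int_0^{t_0}Y_\gamma\Bigl(\frac x{V_\gamma},t\Bigr)t^{-n-1}\dd t+O\bigl(n!\,(R+\eta)^{-n}\bigr).
\]
\end{proposition}

\begin{proof}
Take $R=1$ again. Since every route is regular, a route is determined by any subarc. Splicing shortest paths therefore gives three facts.
\begin{enumerate}[(a)]
\item Distinct routes meet only at $0$.
\item If $y$ lies on no route, then $\dist(0,y)+\varrho(y)>1$.
\item If $y$ is not on the part of $\gamma$ from $x_1$ on, then $\dist(x_1,y)+\varrho(y)>\varrho(x_1)$.
\end{enumerate}
For instance, equality in (c) would give a route that follows $\gamma$ up to $x_1$ and then passes through $y$.

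\emph{From $x_*$ to $x_1$.} Take $x_*$ as in Lemma~\ref{L:end}, and put $\zeta_1:=\zeta(x_1)=1-\delta$. Let $U$ be the thin rectangle around $\gamma$ given by
\[
\zeta(x_*)<\Re\zeta<\zeta_1+\ve,\qquad|\Im\zeta|<\ve .
\]
Within a slightly larger rectangle, the distance from $x_1$ to $y$ is $|\zeta(y)-\zeta_1|$. We check the hypotheses of Proposition~\ref{P:max} for $\psi=\phi-\cM Y$, $a=x_1$ and $\rho_0=\zeta_1$.

The condition on $\cL\psi$ follows from \eqref{E:rY}. At $y=x_*$, the boundary condition is Lemma~\ref{L:end}. At any other $y\in\partial U$, \eqref{E:upper} and \eqref{E:rY} give
\[
r(\psi;y)\ge\min\bigl(\varrho(y),\Re\zeta(y)\bigr).
\]
Both numbers exceed $\zeta_1-|\zeta(y)-\zeta_1|$: the first by (c), the second because $\zeta(y)\notin(-\infty,\zeta_1]$. Hence $r(\phi-\cM Y;x_1)>1-\delta$. As $Y_0/Y-1$ is exponentially small near $x_1$, also
\begin{equation}\label{E:x1}
r(\phi-\cM Y_0;x_1)>1-\delta .
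\end{equation}

\emph{From $x_1$ to $0$.} Let $E_\gamma$ be the series $\cM Y_0$ of the route $\gamma$, rotated back. Put $\psi:=\phi-\sum_\gamma E_\gamma$. By \eqref{E:rY0} and Lemma~\ref{L:origin},
\[
r(\cL\psi;y)+\dist(0,y)>1\quad(y\in\overline{U_0}),\qquad
r(E_\gamma;y)>1-\delta\quad(y\in\partial U_0\setminus\gamma).
\]
Let $y\in\partial U_0$. If $y$ lies on no route, then $r(\phi;y)>1-\delta$ by (b) and \eqref{E:upper}. Otherwise $y$ lies on exactly one route by (a), and \eqref{E:x1} applies. In both cases $r(\psi;y)>1-\delta$. Proposition~\ref{P:max} now gives $r(\psi;0)>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gen}(ii)]
Put $x=0$ in Proposition~\ref{P:int}. We have $P_0(0,t)=\prod_i\Gamma(1+\omega_i)$, and $t^{-\beta(t)}=t^{-\beta}(1+O(|t\log t|))$, with no error if $\beta(t)$ is constant. Insert \eqref{E:Z} into \eqref{E:Y}, and use
\[
\int_0^{t_0}e^{-1/t}\,t^{-n-\mu-1}\dd t=\Gamma(n+\mu)+O(A^n).\qedhere
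\]
\end{proof}

\begin{remark}[Parameters]\label{R:par}
Let $F$ depend holomorphically on a parameter $u$ near $u_0$, with the $\omega_i$ fixed. Suppose that at $u_0$ the hypotheses of Theorem~\ref{T:gen}(ii) hold and all routes end at simple zeros. Then Proposition~\ref{P:int} holds uniformly for $u$ near $u_0$. The functions $Y_\gamma$ are holomorphic in $u$, and the factor $e^{-1/t}$ in \eqref{E:Y} becomes $\exp(-V_\gamma(u)/(V_\gamma(u_0)t))$.

To see this, keep the metric, the routes and the scaling of $u_0$. In the definition of the radius, read ``near $a$'' as ``for $(x,u)$ near $(a,u_0)$''. A simple zero $x_0$ moves holomorphically with $u$. So do $\zeta$, $x(s)$, $L$, $b$ and $P_0$, and the Banach algebra estimates are uniform. In Proposition~\ref{P:max}, take the maximum defining $M_n$ also over a small closed disc in $u$. By compactness, the Lipschitz constants of $\rho$ stay below $|\Log f|$ on this disc. The exponents behind \eqref{E:rY} and \eqref{E:rY0} are continuous in $u$, so these bounds on the radii are unchanged. The rest of the proof applies as written.
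\end{remark}

\section{Applications I. The whole range of the Hwang--Jin framework}\label{S:whole}

We return to \eqref{E:an}, now with any nonconstant $e(z)$. Write
\[
h(z):=\log e(z)=h_mz^m+\cdots\qquad(h_m\ne0).
\]
For $w\in\cW$ put
\[
w(z):=w\cdot\bigl(d(z)/d_0\bigr)^{-1/\alpha},\qquad \Phi_w(z):=V(w(z))/h(z).
\]
If $w$ lies on the cut, then $V$ and $\sqrt{1+w}$ are continued from the side in question. The \emph{saddle points} of a function $\Phi$ with a pole of order $m$ at $0$ are the $m$ small solutions $z_*$ of $z\Phi'(z)=-n$.

\begin{theorem}\label{T:m}
\begin{enumerate}[(i)]
\item If $(\alpha,d_0)\ne(1,-1)$, then, with $z_*$ running over the saddle points of $\Phi_w$,
\begin{equation}\label{E:m}
a_n=\frac{d_0^{\omega_0}(2\pi)^{\frac\alpha2}}{m\sqrt\alpha}\Bigl(\frac nm\Bigr)^{\Omega}
\sum_{w\in\cW}\sum_{z_*}\Bigl(\frac w{V(w)}\Bigr)^{\Omega+\frac12}
\frac{z_*^{-n}e^{-\Phi_w(z_*)}}{\sqrt{1+w(z_*)}}
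\biggl(\frac1{\Gamma(1+\omega)^\alpha}+O\bigl(n^{-\frac1m}\bigr)\biggr).
\end{equation}
\item Let $(\alpha,d_0)=(1,-1)$, and suppose that $\nu:=\lim_{z\to0}(1+d(z))/h(z)$ is finite. Then, with $z_*$ running over the saddle points of $\Phi:=-\pi^2/(6h)$,
\begin{multline*}
a_n=\frac{2\pi d_0^{\omega_0}}m\Bigl(\frac6{\pi^2}\Bigr)^{\omega+\nu+\frac32}\Bigl(\frac nm\Bigr)^{\omega+\nu+1}\\
\times\sum_{z_*}z_*^{-n}e^{-\Phi(z_*)}\biggl(\frac1{\Gamma(1+\omega)\Gamma(1+\nu)}+O\bigl(n^{-\frac1m}\log n\bigr)\biggr).
\end{multline*}
\item Let $(\alpha,d_0)=(1,-1)$ and $\nu=\infty$. Then \eqref{E:m} holds with $w=-1$ and error $O(n^{-1/m}\log n)$, read as follows. Each of the $m$ rays on which $h_mz^m<0$ contributes the solution of $z\Phi_w'(z)=-n$ near it. If $\arg(1+w(z))\to\pm\pi$ along that ray, it contributes twice, with $V$ and $\sqrt{1+w}$ continued from either side of the cut.
\end{enumerate}
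\end{theorem}

For $m=2$ and $d_0=1$, the extra inequality assumed in \cite{HJ} says that the positive saddle point dominates the negative one.

\subsection{The routes}
\begin{lemma}\label{L:routes}
Let $D=\mathbb C$ and $F=d_0(e^{x+\omega z}-1)^\alpha$. All routes are regular. If $(\alpha,d_0)=(1,-1)$, the only route is the negative real axis. Otherwise there is one route for each $w\in\cW$. It ends at the simple zero $x_0=\log(1+w)$, and
\[
V=V(w),\qquad K=\Bigl(\frac w{V(w)}\Bigr)^{\Omega+\frac12}\frac1{\sqrt{2\alpha(1+w)}} .
\]
\end{lemma}

\begin{proof}
In the variable $v=e^x-1$ the metric is
\[
|\Log(d_0v^\alpha)|\,\frac{|\mathrm dv|}{|1+v|}.
\]
The point $\infty$ is infinitely far away, and so is $-1$ unless it is a root of $d_0v^\alpha=1$. So the routes are the shortest paths from $0$ to the set of these roots. By conjugation, we may assume that some $w\in\cW$ has $\theta_0:=\arg w\in[0,\pi/\alpha]$.

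\emph{Folding.} Consider the map
\[
re^{i\theta}\longmapsto re^{i\min(|\theta|,\theta_0)}\qquad(|\theta|\le\pi)
\]
onto the sector $\Delta:=\{0\le\arg v\le\theta_0\}$. Every root has $|\theta|\ge\theta_0$, so every root is sent to $w$. The map increases none of $|\mathrm dv|$, $1/|1+v|$ and $|\Log(d_0v^\alpha)|$. It strictly decreases the second where $|\theta|>\theta_0$. If $\theta_0<\pi/\alpha$, it strictly decreases the third where $-\theta_0\le\theta<0$.

Hence the image of a route is a route. If $\theta_0<\pi/\alpha$, every route lies in $\Delta$. If $\theta_0=\pi/\alpha$, every route lies in the union of $\Delta$ and its mirror image.

\emph{Routes in $\Delta$.} The branch $p:=\alpha\log(v/w)$ is holomorphic near $\Delta\setminus\{0\}$. It satisfies $|p|\ge|\Log f|$, with equality on $\Delta$. So a route in $\Delta$ is locally shortest for $|\mathrm d\xi|$, where
\[
\xi(v):=-\int_0^v\frac{p\dd v}{1+v}.
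\]
Thus $\xi$ maps it onto the segment $[0,\xi(w)]$, and integration by parts gives $\xi(w)=V(w)$. Near $0$ we have $\Re\xi'>0$, so $\xi$ is injective on the convex set $\Delta\cap\{|v|<\ve\}$. It is locally injective along the rest of the route. So there is exactly one route in $\Delta$.

If $w>0$ or $-1\le w<0$, this route is the segment $[0,w]$. It is then the only route, it is regular, and the square root in \eqref{E:Ksimple} is positive when $w\ne-1$. In the remaining cases,
\begin{equation}\label{E:args}
0<\arg V<\pi,\qquad 0<\arg(V/w)+\arg(1+w)<\pi .
\end{equation}
For $\Im w>0$ this follows from $V(w)=-\alpha w\int_0^1(1+sw)^{-1}\log s\dd s$. For $w<-1$ it follows from $\Im V(w+i0)=\pi\log|w|$.

\emph{Regularity.} On $\Delta$ we have $|\arg f|\le\alpha\theta_0$, which gives (R1) if $\theta_0<\pi/\alpha$. Let $\theta_0=\pi/\alpha$. The route in $\Delta$ starts in the direction $\arg V>0$. So (R1) holds provided that it does not meet the positive axis.

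On that axis, $-p=\alpha\log(|w|/v)+i\pi$ has a strictly increasing argument in $(0,\pi)$. Hence $0<\arg\xi<\arg(-p)<\pi$ there. At a common point the route would be tangent to the axis, since it is smooth and stays in $\Delta$. Then both $\xi$ and $p$ would be real multiples of $V$, which is impossible.

Any route folds onto this one, so it also satisfies (R1) and is analytic. Its initial arc lies in one open half-plane. It is therefore the route in $\Delta$ or its mirror image.

\emph{The constant.} Here $B=(v/V)^\Omega$ and $f'(x_0)=\alpha(1+w)/w$. In $\Delta$ we have $\Im(-p)\ge0$, so the square root in \eqref{E:Ksimple} has its argument in $[0,\pi]$. By \eqref{E:args} it equals $\sqrt{2\alpha}\sqrt{V/w}\sqrt{1+w}$ with principal roots.
\end{proof}

\subsection{A change of variables}
The next lemma is a version, with a parameter, of the composition theorems of Bender and Borinsky \cite{Be,Bo}.

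\begin{lemma}\label{L:sub}
Let the functions $g_l(u)$ be holomorphic near $u_0$. Suppose that, uniformly there,
\[
g_l(u)=\int_0^{t_0V}X(s,u)s^{-l-1}\dd s+O(l!\,R_1^{-l}),
\]
where $X$ is holomorphic in $u$ and $O(e^{-c/|s|})$. Let $a(z)$ and $u(z)$ be analytic at $0$, with $u(0)=u_0$. Then, for small $t_0$ and any $0<R_2<R_1$,
\[
[z^n]\,a(z)\sum_lg_l(u(z))h(z)^l=\sum_{\mathcal C}\int_{\mathcal C}a(z)X(h(z),u(z))\frac{\mathrm dz}{z^{n+1}}
+O\Bigl(\Bigl(\frac{|h_m|\,n}{emR_2}\Bigr)^{n/m}\Bigr).
\]
Here $\mathcal C$ runs over the $m$ arcs from $0$ that $h$ maps onto $[0,t_0V]$. The same holds with a finite sum of integrals.
\end{lemma}

\begin{proof}
Decreasing $t_0$ changes $g_l$ by $O(A^l)$, which is harmless. Only $l\le n$ matter. The integrals contribute
\[
\int_0^{t_0V}[z^n]\frac{a(z)X(s,u(z))}{s-h(z)}\dd s .
\]
Move the Cauchy contour for this coefficient out to a fixed small circle. The circle contributes $O(A^n)$ in total. The $m$ solutions of $h(z)=s$ contribute $a(z)X(s,u(z))/(h'(z)z^{n+1})$ each, which gives the integrals over the arcs.

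For the $l$th error term, with $l$ large, use Cauchy's estimate on $|h_mz^m|=R_2/l$, where $|h|\le R_1/l$. The bound is $O\bigl(l\,e^{-l}(l|h_m|/R_2)^{n/m}\bigr)$, and $e^{-l}l^{n/m}\le(n/(em))^{n/m}$. Bounded values of $l$ contribute $O(A^n)$. Summing over $l$ gives an extra factor $n^2$, which is absorbed because $R_2<R_1$ is arbitrary.
\end{proof}

\subsection{Proofs of Theorems~\ref{T:m} and~\ref{T:main}}
Put
\[
\cG(s,u):=\sum_{k\ge0}u^k\prod_{1\le j\le k}\bigl(e^{(j+\omega)s}-1\bigr)^\alpha,
\qquad\text{so that}\qquad a_n=[z^n]\,d(z)^{\omega_0}\,\cG(h(z),d(z)).
\]

\emph{The case $(\alpha,d_0)\ne(1,-1)$.} Apply Proposition~\ref{P:int}, Remark~\ref{R:par} and Lemma~\ref{L:routes} to $F=u(e^{x+\omega z}-1)^\alpha$, with $u$ near $d_0$. They show that $[s^l]\cG(s,u)$ satisfies the hypothesis of Lemma~\ref{L:sub} with $R_1>R$ and one integral for each $w\in\cW$. Let $w_u$ be the root of $uw^\alpha=1$ near $w$. By \eqref{E:Y} and \eqref{E:Z}, the integrand is
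\begin{equation}\label{E:X}
X(s,u)=\frac{(2\pi)^{\frac{\alpha-1}2}}{\sqrt{\alpha(1+w_u)}}\Bigl(\frac{w_u}s\Bigr)^{\Omega+\frac12}e^{-V(w_u)/s}
\biggl(\frac1{\Gamma(1+\omega)^\alpha}+O(s)\biggr).
\end{equation}
It is holomorphic in a sector around the direction of $V(w)$, and the $O$-term has a complete expansion in powers of $s$.

Lemma~\ref{L:sub} expresses $a_n$ through integrals
\[
\int_{\mathcal C}W(z)\,e^{-\Phi_w(z)}z^{-n-1}\dd z,
\]
where $W$ is a power of $z$ times a constant plus $O(z)$. Near each arc $\mathcal C$ there is one saddle point, with $z_*^m\sim mV(w)/(h_mn)$. Move $\mathcal C$ to the ray through $z_*$, at a cost of $O(A^n)$, and put $z=z_*e^{\sigma}$. The exponent $-n\sigma-\Phi_w$ is stationary at $\sigma=0$, and its second derivative is
\[
-mn\,e^{-m\sigma}\bigl(1+O(|z|+|z_*|)\bigr).
\]
So its real part is concave. Laplace's method gives $\sqrt{2\pi/(mn)}\,W(z_*)z_*^{-n}e^{-\Phi_w(z_*)}$, with error $O(z_*)$ on the scale of \eqref{E:m}. Also $V(w)/h(z_*)=(n/m)(1+O(z_*))$. Finally,
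\[
\bigl|z_*^{-n}e^{-\Phi_w(z_*)}\bigr|=\Bigl(\frac{|h_m|\,n}{emR}\Bigr)^{n/m}e^{o(n)},
\]
so the error in Lemma~\ref{L:sub} is exponentially smaller if we choose $R_2>R$. This proves (i).

\emph{The case $(\alpha,d_0)=(1,-1)$.} Comparing consecutive summands gives
\[
(1+u)\,\cG(s,u)=1+ue^{(1+\omega)s}\,\cG(s,ue^s).
\]
It follows that $\phi(x,s):=e^{\omega s-x}\cG(s,-e^{-x})$ is the solution of \eqref{E:de} for $F(x,z)=e^{-\omega z}(1-e^x)$. (This is a form of a symmetry of Fine's function \cite{F}.) By Lemma~\ref{L:routes}, the only route is the negative axis. For this $F$ we have
\[
V=-\frac{\pi^2}6,\qquad\Omega=\frac12,\qquad\beta(z)\equiv1+\omega,\qquad K=\Bigl(\frac6{\pi^2}\Bigr)^{\omega+\frac32}.
\]
Proposition~\ref{P:int} is uniform in $x$, so Lemma~\ref{L:sub} applies with $x$ as the parameter. By \eqref{E:P0}, \eqref{E:Y} and \eqref{E:Z}, the integrand is
\[
X(s,x)=\frac{\sqrt{2\pi}\,(-s)^{-\omega-\frac32-\frac xs}}{\Gamma(1+x/s)}
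\exp\biggl(\frac{\pi^2}{6s}-\frac1s\int_0^x\log\frac{e^y-1}y\dd y\biggr)
\biggl(\frac1{\Gamma(1+\omega)}+O(|s|+|x|)\biggr).
\]
We substitute $s=h(z)$ and $x=-\log(-d(z))$, so that $x/s\to\nu$.

If $\nu$ is finite, then $x/s=\nu+O(z)$. The same application of Laplace's method gives (ii), the logarithm in the error coming from $(-s)^{-x/s}$.

If $\nu=\infty$, then $s/x=O(z)$ and $\arg(x/s)=\arg(1+w(z))+o(1)$ along each arc. Apply Stirling's formula to $\Gamma(1+x/s)$, and use
\[
\int_0^x\log(1-e^y)\dd y=\frac{\pi^2}6-\Li_2(e^x).
\]
This turns $X$ into \eqref{E:X} with $w_u=-e^x=w(z)$ and error $O(z)$. If $\arg(x/s)\to\pm\pi$, the reflection formula writes $1/\Gamma(1+x/s)$ as the sum of two Stirling approximations, with $\arg(x/s)$ near $\pi$ and near $-\pi$. These give the two branches. In either case $\Phi_w=V(-1)h_m^{-1}z^{-m}(1+O(|z\log z|))$ in a sector around the arc. Laplace's method then applies with $O(z)$ replaced by $O(|z\log z|)$. This proves (iii). \qed

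\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $m=1$, so that $\nu=d_1/e_1$ is finite. Since $V'(w)=\alpha w^{-1}\log(1+w)$,
\[
\Phi_w(z)=\frac{V(w)}{e_1z}+\Phi_0+O(z),\qquad
\Phi_0=-\frac{d_1}{d_0e_1}\log(1+w)-V(w)\Bigl(\frac{e_2}{e_1^2}-\frac12\Bigr).
\]
Hence
\[
z_*^{-n}e^{-\Phi_w(z_*)}=\Bigl(\frac{e_1n}{eV(w)}\Bigr)^ne^{-\Phi_0}\bigl(1+O(n^{-1})\bigr),
\]
and Stirling's formula gives (i). The complete expansion follows from that in \eqref{E:X} and from Laplace's method. Part (ii) is the same computation with $\Phi=-\pi^2/(6h)$.
\end{proof}

\section{Applications II. Further series and large deviations}\label{S:app}

Let $\cV:=2\,\Im\Li_2(e^{i\pi/3})\approx2.02988$, the volume of the figure-eight knot complement.

\subsection{Odd powers in Zagier's series}
Raise the factors in \eqref{E:zag} to an odd power $\alpha\ge3$. Then $d=-1$, $e(z)=1-z$ and $\cW=\{e^{\pm i\pi/\alpha}\}$, so the coefficients oscillate. For $\alpha=3$ we have $V=\frac{\pi^2}6+i\cV$, and Theorem~\ref{T:main} gives
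\begin{multline*}
[z^n]\sum_{k\ge0}\prod_{1\le j\le k}\bigl(1-(1-z)^j\bigr)^3\\
=\frac{4\pi e^{-\pi^2/12}}{3^{3/4}}\cdot\frac{(-1)^n(n+1)!}{|V|^{n+2}}
\Bigl(\cos\Bigl((n+2)\arg V+\frac\cV2-\frac{7\pi}{12}\Bigr)+O(n^{-1})\Bigr).
\end{multline*}
Here $|V|\approx2.613$, whereas adding the absolute values of the summands would give the constant $\pi^2/4\approx2.467$.

\subsection{Two series outside the framework \eqref{E:an}}
\begin{lemma}\label{L:real}
Let $D=\mathbb C$, and let $f=2-2\cosh x$ or $f=1-1/(1+v(e^x-1))$ with $v>0$. Along every route, $f$ increases through real values from $0$ to $1$.
\end{lemma}

\begin{proof}
We have $|f'|=|\Theta(f)|$, where $\Theta(w)=\sqrt{w(4-w)}$ in the first case and $\Theta(w)=(1-w)(v+(1-v)w)$ in the second. Along an escaping path of finite length, $f$ accumulates at $1$. Otherwise the path would have finite Euclidean length and converge in $D^*$.

Fold the path of values of $f$ into the closed upper half-plane by conjugation. This preserves its length, which equals $\int|\mathrm d\xi|$ for
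\[
\xi(w):=-\int_0^w\frac{\log s}{\Theta(s)}\dd s .
\]
The function $\xi$ is holomorphic in the open half-plane. It is continuous at $1$ and at every boundary value that $f$ takes, including $\infty$ when $f$ has poles. So the length is at least $\xi(1)$, with equality only if $\xi$ increases through real values. The segment $[0,1]$ has this property.

Near $0$, the derivative of $\xi$ with respect to $\sqrt w$ (first case) or $w$ (second case) has positive real part. So $\xi$ is injective near $0$ in the half-plane. It is also locally injective along $(0,1)$. Hence the segment is the only such path.
\end{proof}

The first function gives the expansion at $q=e^z=1$ of the Kashaev invariant of the figure-eight knot. The asymptotics of its coefficients was found numerically by Garoufalidis and Zagier \cite{GZ}.

\begin{corollary}\label{C:41}
The series $\sum_{k\ge0}\prod_{1\le j\le k}(1-e^{jz})(1-e^{-jz})$ is even, and its coefficient of $z^{2n}$ is
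\[
(-1)^n\,\frac{2\sqrt{2\pi}}{3^{1/4}}\cdot\frac{\Gamma(2n+\frac32)}{\cV^{\,2n+3/2}}\bigl(1+O(n^{-1})\bigr).
\]
\end{corollary}

\begin{proof}
Take $F=2-2\cosh x$, so that $\alpha=2$ and $\Omega=1$. By Lemma~\ref{L:real}, the routes are the segments from $0$ to $\pm i\pi/3$, and they are regular. On them $V=\pm i\cV$ and $B=2\sinh(x/2)/V$. Thus $B(x_0)=1/\cV$ and $2Vf'(x_0)=2\sqrt3\,\cV$. Now apply \eqref{E:Ksimple} and Theorem~\ref{T:gen}.
\end{proof}

Let $\Lambda(z)=1+\lambda_1z+\lambda_2z^2+\cdots$ be the generating function of the allowed entries of a Fishburn matrix. Assume that it is analytic at $0$ and that $\lambda_1>0$. Matrices with entry sum $n$ are counted by dimension by the polynomial (see \cite[\S1.1]{HJS})
\[
P_n(v):=[z^n]\sum_{k\ge0}\prod_{1\le j\le k}\Bigl(1-\frac1{1+v(\Lambda(z)^j-1)}\Bigr).
\]
Hwang, Jin and Schlosser \cite{HJS} proved a central limit theorem for the dimension, which reflects the behaviour of $P_n$ near $v=1$. We obtain all $v>0$.

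\begin{corollary}\label{C:dim}
Fix $v>0$ and put $V_v:=\frac{\pi^2}6-\Li_2\bigl(1-\frac1v\bigr)$. Then
\[
P_n(v)=\sqrt{\frac{2\pi}v}\,\exp\Bigl(V_v\Bigl(\frac{\lambda_2}{\lambda_1^2}-\frac12\Bigr)\Bigr)\,
\frac{\lambda_1^n\,\Gamma(n+\frac32)}{V_v^{\,n+3/2}}\bigl(1+O(n^{-1})\bigr).
\]
Consequently, if $X_n$ is the dimension of a uniformly random such matrix, then $X_n/n$ satisfies a large deviation principle with speed $n$ and rate function
\[
I(y)=\sup_{v>0}\bigl(y\log v+\log(V_v/V_1)\bigr).
\]
\end{corollary}

\begin{proof}
Take $F=1-1/(1+v(e^x-1))$. By Lemma~\ref{L:real}, the only route is the positive axis. It is regular, and has an exponential end with $\cF(0,z)\equiv1$. Integration by parts gives
\[
V=\int_0^1x\,\frac{\mathrm df}f=V_v,\qquad\text{since}\quad x=\log\frac{1+(1/v-1)f}{1-f}.
\]
Moreover $\Omega=\frac12$, $B=(f/(vV))^{1/2}$ and $-\Log f\sim V\tau$. So $\beta=1$ and $K=v^{-1/2}V^{-3/2}$. Proposition~\ref{P:int} therefore gives the integrand $\sqrt{2\pi/v}\,s^{-3/2}e^{-V/s}(1+O(s))$.

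Apply Lemma~\ref{L:sub} with $h=\log\Lambda$, and then Laplace's method as in the proof of Theorem~\ref{T:main}. This gives the first claim. Hence
\[
\frac1n\log\mathbb E\bigl(e^{sX_n}\bigr)\to\log\frac{V_1}{V_{e^s}}\qquad(s\in\mathbb R).
\]
The limit is finite and differentiable on $\mathbb R$, so the G\"artner--Ellis theorem \cite[\S2.3]{DZ} applies.
\end{proof}

The asymptotic formula does not need the $\lambda_j$ to be integers. With $v=\frac12$ and $\Lambda=e^{4z}$ it gives
\[
[z^n]\sum_{k\ge0}\prod_{1\le j\le k}\tanh(2jz)=\frac1{\sqrt\pi}\Bigl(\frac{16}{\pi^2}\Bigr)^{n+1}\Gamma\Bigl(n+\frac32\Bigr)\bigl(1+O(n^{-1})\bigr).
\]
This agrees with the known expression through tangent numbers quoted in \cite{HJ}, and is obtained here without it.

\section{Conclusions}\label{S:concl}

The dominant terms of \eqref{E:an} are now determined for all analytic $d$ and $e$ with $d(0)\ne0$, $e(0)=1$ and $e\not\equiv1$. Two limitations remain.

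First, when there are several dominant terms, they may cancel for some $n$. This happens, for instance, on residue classes modulo $m$ when $d$ and $e$ are close to functions of $z^m$. The stated formulas then give only an upper bound for those $n$. Further terms can be computed from the integrals of Lemma~\ref{L:sub}, whose error is exponentially smaller, but we have not classified these cases.

Second, one would like an asymptotic formula for every meromorphic $F$, and we have not proved one. The upper bound in Theorem~\ref{T:gen} is unconditional, but the asymptotic part needs regular routes. If a route crosses the set where $f$ is negative, the principal logarithm jumps, and our dominant term no longer keeps pace with the distance. We do not know what governs the coefficients in that case.

\end{document}
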